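\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,a4wide,hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\p}{\partial}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title{Periodic bounce orbits as limits of polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Albers and Mazzucchelli on periodic bounce orbits of prescribed energy in a bounded domain of $\R^N$. The proof uses only calculus and finite-dimensional Morse theory, and it bounds the period with a sharp constant.
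\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded open set with smooth boundary and outer unit normal $\nu$, and let $V\in C^\infty(\Ob)$. We consider a particle that moves in the potential $V$ and is reflected elastically at $\p\Omega$. A continuous, piecewise smooth loop $\gamma:\R/\tau\Z\to\Ob$, $\tau>0$, is a \emph{periodic bounce orbit} if the following holds for some finite set $\B\subset\R/\tau\Z$, which may be empty.
\begin{enumerate}
\item Away from $\B$ we have $\gamma''+\nabla V(\gamma)=0$.
\item If $t\in\B$, then $\gamma(t)\in\p\Omega$, the one-sided velocities $\gamma'(t^\pm)$ have the same component tangent to $\p\Omega$, and
\[
\langle\gamma'(t^+),\nu(\gamma(t))\rangle=-\langle\gamma'(t^-),\nu(\gamma(t))\rangle\neq0 .
\]
\end{enumerate}
The elements of $\B$ are the \emph{bounce times} and their images are the \emph{bounce points}. The \emph{energy} of $\gamma$ is the constant value of $\frac12|\gamma'|^2+V(\gamma)$.

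\begin{Thm}\label{thm:main}
Let $E>\max_{\Ob}V$, and let $w\in\R^N$ satisfy $(\Omega+w)\cap\Omega=\emptyset$. Then there is a periodic bounce orbit with energy $E$, at most $N+1$ bounce times, and period
\begin{equation}\label{e:period}
\tau\leq\sqrt2\,|w|\,\frac{(E-\min_{\Ob}V)^{1/2}}{E-\max_{\Ob}V}\,.
\end{equation}
\end{Thm}

\begin{Rmk}
Since $\Omega$ is open, any vector of length $\diam(\Omega)$ can serve as $w$. Since $E-\min_{\Ob}V\geq E-\max_{\Ob}V$, we obtain
\[
\tau\leq\sqrt2\,\diam(\Omega)\,\frac{(E-\min_{\Ob}V)^{5/2}}{(E-\max_{\Ob}V)^3}\,.
\]
This is the main theorem of Albers and Mazzucchelli \cite[Theorem 1.2]{AM}, with their constant $C$ equal to $\sqrt2$. If $\Omega$ is an interval, $V\equiv0$ and $|w|=\diam(\Omega)$, then the shortest orbit attains equality in \eqref{e:period}. So the constant cannot be lowered.
\end{Rmk}

We also recover \cite[Corollary 1.4]{AM}.

\begin{Cor}\label{cor:main}
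If $E>\max_{\Ob}V+\frac12\diam(\Omega)\max_{\Ob}|\nabla V|$, then the orbit in Theorem~\ref{thm:main} bounces at least once.
\end{Cor}

Both statements are proved at the end of Section~\ref{sec:proof}.

\begin{Rmk}
The general strategy is due to Benci and Giannoni \cite{BG1}, who treated orbits of prescribed period. They replace the boundary by a steep potential, find a periodic solution of Morse index at most $N+1$, and show that each bounce of the limit uses up one unit of index. We also borrow from \cite{BG1,AM} the description of the reaction of the boundary by a measure, and the normal test field that bounds this measure.

To prescribe the energy, Albers and Mazzucchelli use a uniform contact type estimate, Schlenk's theorem on displaceable hypersurfaces, and an index computation in Rabinowitz Floer theory. Irie studied the case $V\equiv0$ by symplectic homology \cite{I1}, and later billiards on Riemannian manifolds by Morse theory on loop spaces \cite{I2}. The latter is the simplest earlier route to the theorem that we know. Applied to the Jacobi metric $2(E-V)|dq|^2$, the results of \cite[Section 1.3]{I2} give \eqref{e:period} with $|w|$ replaced by $N+1$ times the inradius of $\Omega$. In particular, the dependence on $E$ in \eqref{e:period} is not new. That route needs the Palais--Smale condition for a singular functional, a generic nondegeneracy theorem, and Morse theory on a Hilbert manifold.

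We use a discrete version of the Maupertuis functional in product form. Minimax arguments for this functional are classical in the study of brake orbits \cite{vG,BG2}; see \cite{SS} for a recent account. The linking is that of Rabinowitz's generalized mountain pass theorem \cite{R}, and Lemma~\ref{lem:linking} is a finite-dimensional case of standard index estimates such as those of \cite{LS}. For convex billiards there is a different argument with polygons, due to Bezdek and Bezdek \cite{BB}. Variants of the Benci--Giannoni potential are studied in \cite{We,Wi}.
\end{Rmk}

\begin{Rmk}
The simplification comes from two choices. First, we work with closed polygons, and we refine them and steepen the wall in a single limit. Each approximating problem then concerns a function on a Euclidean space that is positive only on a bounded set, so there is no Palais--Smale condition to check. Second, the wall is exponential, so each normal derivative multiplies it by the steepness parameter $k$. One estimate, on the total force of the wall, then does all the work. Divided by $k$, it shows that the wall stores no energy in the limit, and this bounds the period. Multiplied by $k$, the force gives the leading term of the Hessian, and this bounds the number of bounces.

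Only two derivatives of the data are used. Hence Theorem~\ref{thm:main} remains true, with piecewise $C^2$ orbits, if $\p\Omega$ and $V$ are of class $C^2$. This was anticipated in a footnote of \cite{AM}.
\end{Rmk}

\subsection*{Organization of the article}
Section~\ref{sec:scheme} introduces a function on polygons and shows that its critical points of bounded index converge to bounce orbits. Section~\ref{sec:proof} produces such critical points.

\section{The approximation scheme}\label{sec:scheme}

Fix $E>\max_{\Ob}V$ and put
\[
a:=E-\max_{\Ob}V,\qquad b:=E-\min_{\Ob}V,\qquad\text{so that }0<a\leq b .
\]
Extend $V$ to a compactly supported smooth function on $\R^N$. Choose $f\in C^\infty(\R^N)$ with $\Omega=\{f<0\}$ and $\nabla f\neq0$ on $\p\Omega$. Along $\p\Omega$ the vector $\nabla f$ is then a positive multiple of $\nu$.

The approximation parameter is an even integer $k>E+\max_{\R^N}|V|$. We set
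\[
n:=k^2,\qquad U_k:=k^3e^{kf},\qquad W_k:=V+U_k .
\]
As $k\to\infty$, we have $kU_k\to0$ uniformly on compact subsets of $\Omega$. Moreover,
\begin{equation}\label{e:wall}
\nabla U_k=kU_k\nabla f,\qquad
\nabla^2U_k=kU_k\bigl(\nabla^2f+k\,\nabla f\otimes\nabla f\bigr).
\end{equation}

A \emph{polygon} is a point $q=(q_i)_{i\in\Z/n\Z}$ of $(\R^N)^n$. We write $\dot q_i:=n(q_{i+1}-q_i)$ and define
\[
K(q):=\frac1{2n}\sum_i|\dot q_i|^2,\qquad
P(q):=E-\frac1n\sum_iW_k(q_i),\qquad
J_k(q):=K(q)P(q).
\]
Outside $\Omega$ we have $U_k/n\geq k$, so a single vertex outside $\Omega$ makes $P$ negative. Therefore
\begin{equation}\label{e:inside}
P(q)>0\quad\Longrightarrow\quad q_i\in\Omega\text{ for all }i,\text{ and }P(q)\leq b .
\end{equation}

Let $q$ be a critical point of $J_k$ with $J_k(q)>0$. Then $K$ and $P$ are positive at $q$, and we put
\[
\tau_k:=\sqrt{K/P}=\sqrt{J_k}\,/P .
\]
The condition $P\,dK+K\,dP=0$ is the discrete Newton equation
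\begin{equation}\label{e:newton}
n(\dot q_i-\dot q_{i-1})=-\tau_k^2\,\nabla W_k(q_i).
\end{equation}
Let $\Gamma_k$ be the loop on $S^1=\R/\Z$ that satisfies $\Gamma_k(i/n)=q_i$ and is affine between these times. In terms of the positive measures
\[
\lambda_k:=\frac1n\sum_i\delta_{i/n},\qquad
\mu_k:=\frac1n\sum_ikU_k(q_i)\,\delta_{i/n}
\]
on $S^1$, equation \eqref{e:newton} says that, in the sense of distributions,
\begin{equation}\label{e:newton2}
-\tau_k^{-2}\,\Gamma_k''=\nabla V(\Gamma_k)\,\lambda_k+\nabla f(\Gamma_k)\,\mu_k .
\end{equation}

\begin{Prop}\label{prop:limit}
Let $0<\alpha\leq\beta$. For each large even $k$, let $q^k$ be a critical point of $J_k$ with $\alpha\leq J_k(q^k)\leq\beta$. Then, along a subsequence, $\tau_k\to\tau\in(0,\sqrt\beta/a]$, the loops $\Gamma_k$ converge uniformly to a Lipschitz loop $\Gamma:S^1\to\Ob$, and the measures $\mu_k$ converge weak-$*$ to a finite positive measure $\mu$ supported in $\Gamma^{-1}(\p\Omega)$. The limits satisfy
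\begin{itemize}
\item[(i)] $-\tau^{-2}\,\Gamma''=\nabla V(\Gamma)\,dt+\nabla f(\Gamma)\,\mu$ in the sense of distributions,
\item[(ii)] $\frac12\tau^{-2}|\Gamma'|^2+V(\Gamma)=E$ almost everywhere.
\end{itemize}
If $\supp\mu$ is finite, then $\gamma(t):=\Gamma(t/\tau)$ is a periodic bounce orbit with energy $E$ and with $|\supp\mu|$ bounce times.
\end{Prop}

\begin{proof}
We write $q$ for $q^k$, and $C$ for constants independent of $k$ and $i$. By \eqref{e:inside}, the vertices lie in $\Omega$. So all edges lie in the convex hull of $\Ob$, where the first two derivatives of $f$ and $V$ are bounded.

\smallskip\noindent\emph{Force and period.}
Take the scalar product of \eqref{e:newton} with $\nabla f(q_i)$ and sum by parts:
\[
\frac1n\sum_i\langle\nabla W_k(q_i),\nabla f(q_i)\rangle
=\frac1{\tau_k^{2}}\sum_i\langle\dot q_i,\nabla f(q_{i+1})-\nabla f(q_i)\rangle
\leq\frac{CK}{\tau_k^2}=CP\leq Cb .
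\]
By \eqref{e:wall}, this gives $\int|\nabla f(\Gamma_k)|^2\,d\mu_k\leq C$. Now $|\nabla f|$ is bounded away from zero in a neighborhood of $\p\Omega$, and $kU_k\to0$ uniformly on the rest of $\Omega$. Hence
\begin{equation}\label{e:mass}
\mu_k(S^1)\leq C,\qquad\text{that is,}\qquad\frac1n\sum_iU_k(q_i)\leq\frac Ck\,.
\end{equation}
It follows that $a-C/k\leq P\leq b$, and so for large $k$
\begin{equation}\label{e:tau}
\frac{\sqrt\alpha}{b}\leq\tau_k\leq\frac{\sqrt\beta}{a-C/k}\,.
\end{equation}

\smallskip\noindent\emph{Convergence.}
By \eqref{e:newton2}, \eqref{e:mass} and \eqref{e:tau}, the total variation of $\Gamma_k'$ is at most $C$. Since $\Gamma_k'$ has mean zero, also $|\dot q_i|\leq C$. Helly's selection theorem and the weak-$*$ compactness of bounded sets of measures give a subsequence along which $\tau_k\to\tau$, $\mu_k\to\mu$, $\Gamma_k\to\Gamma$ uniformly, and $\Gamma_k'\to\Gamma'$ almost everywhere. The edges have length at most $C/n$, so $\Gamma$ takes values in $\Ob$. If $\Gamma(s)\in\Omega$, then $kU_k(\Gamma_k)\to0$ uniformly near $s$, so $s\notin\supp\mu$. Since $\lambda_k\to dt$, letting $k\to\infty$ in \eqref{e:newton2} gives (i).

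\smallskip\noindent\emph{Energy.}
To the $i$-th edge we assign the energy
\[
e_i:=\frac{|\dot q_i|^2}{2\tau_k^2}+\frac{W_k(q_i)+W_k(q_{i+1})}2\,.
\]
The mean of the $e_i$ is $K/\tau_k^2+E-P=E$. The scalar product of \eqref{e:newton} with $q_{i+1}-q_{i-1}=(\dot q_i+\dot q_{i-1})/n$ gives
\[
2(e_i-e_{i-1})=W_k(q_{i+1})-W_k(q_{i-1})-\langle\nabla W_k(q_i),q_{i+1}-q_{i-1}\rangle .
\]
The two edges at $q_i$ have length at most $C/n=C/k^2$. On them we therefore have $U_k\leq CU_k(q_i)$, and $|\nabla^2W_k|\leq C(1+k^2U_k(q_i))$ by \eqref{e:wall}. Taylor's formula at $q_i$ and \eqref{e:mass} yield
\[
\sum_i|e_i-e_{i-1}|\leq\frac C{n^2}\sum_i\bigl(1+k^2U_k(q_i)\bigr)
=\frac Cn\bigl(1+k\,\mu_k(S^1)\bigr)\leq\frac Ck\,.
\]
Thus $|e_i-E|\leq C/k$ for every $i$. On the interval $(\frac in,\frac{i+1}n)$, the function $\frac12\tau_k^{-2}|\Gamma_k'|^2+V(\Gamma_k)$ differs from $e_i$ by at most $C/n+U_k(q_i)+U_k(q_{i+1})$. By \eqref{e:mass}, this function converges to $E$ in $L^1(S^1)$, which proves (ii).

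\smallskip\noindent\emph{Reflection.}
Suppose that $\supp\mu$ is finite, and let $\B:=\{\tau s\mid s\in\supp\mu\}$. By (i), on each component of the complement of $\B$ the loop $\gamma$ solves $\gamma''+\nabla V(\gamma)=0$, and it is smooth up to the endpoints. By (ii), its energy there is $E$. At $t=\tau s\in\B$ we have $\gamma(t)\in\p\Omega$ and $\mu(\{s\})>0$, and (i) and (ii) give
\[
\gamma'(t^+)-\gamma'(t^-)=-\tau\,\mu(\{s\})\,\nabla f(\gamma(t))\neq0,\qquad
|\gamma'(t^+)|=|\gamma'(t^-)| .
\]
So the tangential components of $\gamma'(t^\pm)$ agree, while the normal components are different and have the same absolute value. They are therefore opposite and nonzero.
\end{proof}

The \emph{index} of a critical point is the largest dimension of a subspace on which the Hessian is negative definite.

\begin{Prop}\label{prop:index}
Along the subsequence of Proposition~\ref{prop:limit},
\[
|\supp\mu|\leq\liminf_{k\to\infty}\ind(q^k).
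\]
\end{Prop}

\begin{proof}
Let $s_1,\dots,s_m$ be distinct points of $\supp\mu$. Choose smooth maps $\psi_j:S^1\to\R^N$ with disjoint supports and with $\psi_j(s_j)=\nu(\Gamma(s_j))$, and let $Y$ be their $m$-dimensional span. On $Y$, the quadratic forms
\[
B_k(\psi):=\int\langle\nabla f(\Gamma_k),\psi\rangle^2\,d\mu_k
\]
converge to $\int\langle\nabla f(\Gamma),\psi\rangle^2\,d\mu$. This limit is diagonal in the basis $(\psi_j)$. Its diagonal entries are positive, because the integrand for $\psi_j$ is continuous and is positive at $s_j\in\supp\mu$. Hence there is $c>0$ such that $B_k(\psi)\geq c\|\psi\|_{C^1}^2$ for all $\psi\in Y$ and all large $k$.

For $\psi\in Y$, consider the variation $\xi_i:=\psi(i/n)$ of $q=q^k$. We have
\[
d^2J_k(\xi,\xi)=P\,d^2K(\xi,\xi)+K\,d^2P(\xi,\xi)+2\,dK(\xi)\,dP(\xi),
\]
and the last term is nonpositive because $P\,dK=-K\,dP$ at $q$. By \eqref{e:wall}, \eqref{e:mass} and \eqref{e:tau},
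\[
\frac1P\,d^2J_k(\xi,\xi)
\leq\frac1n\sum_i|\dot\xi_i|^2-\frac{\tau_k^2}n\sum_i\langle\nabla^2W_k(q_i)\xi_i,\xi_i\rangle
\leq C\|\psi\|_{C^1}^2-k\tau_k^2B_k(\psi).
\]
Since $\tau_k\geq\sqrt\alpha/b$, for large $k$ the right-hand side is negative for every nonzero $\psi\in Y$. In particular the linear map $\psi\mapsto\xi$ is injective, and $\ind(q^k)\geq m$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We find the critical polygons by means of two textbook facts.
\begin{itemize}
\item[(M1)] For $J\in C^2(\R^m)$ and $\epsilon>0$, there is a smooth function $G$ with only nondegenerate critical points such that $\|G-J\|_{C^2(\R^m)}<\epsilon$ \cite[Theorems 2.2.6 and 6.1.2]{H}.
\item[(M2)] Let $c_1<c_2$ be regular values of such a function $G$. If $G^{-1}([c_1,c_2])$ is compact and contains no critical point of index $d$, then $H_d(\{G\leq c_2\},\{G\leq c_1\})=0$ \cite[\S\S3 and 5]{M}.
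\end{itemize}

\begin{Lemma}\label{lem:linking}
Let $J\in C^2(\R^m)$ be such that $\{J>0\}$ is bounded. Let $Q\subset\R^d$ be a compact convex set with an interior point $z$. Let $\sigma:Q\to\R^m$ and $\Phi:\R^m\to\R^d$ be continuous maps such that $\Phi\circ\sigma$ is the inclusion of $Q$. Suppose that, for some $0<\alpha\leq\beta$,
\[
J\leq0\ \text{ on }\sigma(\p Q),\qquad
J\leq\beta\ \text{ on }\sigma(Q),\qquad
J\geq\alpha\ \text{ on }\Phi^{-1}(z).
\]
Then $J$ has a critical point with value in $[\alpha,\beta]$ and index at most $d$.
\end{Lemma}

\begin{proof}
For $0<\epsilon<\alpha/3$, take $G$ as in (M1). Choose regular values $c_1\in(\alpha-2\epsilon,\alpha-\epsilon)$ and $c_2\in(\beta+\epsilon,\beta+2\epsilon)$ of $G$. Since $c_1>\epsilon$, the set $G^{-1}([c_1,c_2])$ lies in $\{J>0\}$ and is therefore compact. The three inequalities give maps of pairs
\[
(Q,\p Q)\xrightarrow{\ \sigma\ }\bigl(\{G\leq c_2\},\{G\leq c_1\}\bigr)\xrightarrow{\ \Phi\ }(\R^d,\R^d\setminus\{z\}).
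\]
Their composition is the inclusion, which is nonzero on $H_d$. By (M2), $G$ has a critical point of index $d$ in $G^{-1}([c_1,c_2])$. As $\epsilon\to0$, these points stay in the bounded set $\{J>0\}$, so they accumulate at a critical point of $J$ with value in $[\alpha,\beta]$. Its index is at most $d$, because negative definiteness on a given subspace is an open condition.
\end{proof}

We apply the lemma to polygons that run back and forth along a segment parallel to $w$.

\begin{Prop}\label{prop:existence}
There is $\alpha>0$ such that, for every large even $k$, the function $J_k$ has a critical point $q^k$ with
\[
\alpha\leq J_k(q^k)\leq2b|w|^2,\qquad\ind(q^k)\leq N+1 .
\]
\end{Prop}

\begin{proof}
After a translation we may assume that $0\in\Omega$. Choose $0<r<2|w|$ and $R>0$ with $\{|x|\leq r\}\subset\Omega\subset\{|x|<R\}$. Set
\[
Q:=\{|x|\leq R\}\times[0,2|w|]\subset\R^{N+1},\qquad z:=(0,r),
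\]
\[
\sigma(x,s)_i:=x+s\,\dist\bigl(\tfrac in,\Z\bigr)\frac w{|w|},\qquad
\Phi(q):=\bigl(q_0,\sqrt{2K(q)}\,\bigr).
\]
Since $n$ is even, every edge of $\sigma(x,s)$ has length $s/n$. So $K(\sigma(x,s))=s^2/2$, and $\Phi\circ\sigma$ is the inclusion. By \eqref{e:inside}, the set $\{J_k>0\}$ is bounded and $J_k\leq bK$. In particular $J_k\leq2b|w|^2$ on $\sigma(Q)$.

Let $(x,s)\in\p Q$. If $s=0$, then $K(\sigma(x,s))=0$. If $|x|=R$, then the vertex $x$ is not in $\Omega$. If $s=2|w|$, then $x$ and $x+w$ are both vertices, and one of them is not in $\Omega$. In each case $J_k(\sigma(x,s))\leq0$, by \eqref{e:inside}.

Finally, let $\Phi(q)=z$. Then $q_0=0$, and the length of $q$ is at most $\sqrt{2K(q)}=r$. So all vertices lie in $\{|x|\leq r\}$, where $U_k\leq a/2$ for large $k$. Hence $P(q)\geq a/2$ and $J_k(q)\geq\alpha:=ar^2/4$. Lemma~\ref{lem:linking} now applies with $d=N+1$ and $\beta=2b|w|^2$.
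\end{proof}

\begin{proof}[\textsc{Proof of Theorem~\ref{thm:main}}]
Apply Proposition~\ref{prop:limit}, with $\beta=2b|w|^2$, to the polygons of Proposition~\ref{prop:existence}. By Proposition~\ref{prop:index}, the support of $\mu$ has at most $N+1$ points. The limit is therefore a periodic bounce orbit with energy $E$, at most $N+1$ bounce times, and period $\tau\leq\sqrt\beta/a=|w|\sqrt{2b}/a$.
\end{proof}

\begin{proof}[\textsc{Proof of Corollary~\ref{cor:main}}]
If $\gamma$ has energy $E$ and never bounces, then integration by parts gives
\[
2a\tau\leq\int_0^\tau|\gamma'|^2\,dt
=\int_0^\tau\langle\nabla V(\gamma),\gamma-\gamma(0)\rangle\,dt
\leq\tau\diam(\Omega)\max_{\Ob}|\nabla V| .
\]
This contradicts the assumption on $E$.
\end{proof}

\end{document}
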